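\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf A porous medium equation with weighted absorption: a short proof of the classification of self-similar solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary and self-contained proof of the classification, due to Iagar and Munteanu, of the radially symmetric self-similar solutions $u(x,t)=t^{-\alpha}f(\xi)$, $\xi=|x|t^{-\beta}$, to
$$
\partial_tu=\Delta u^m-|x|^{\sigma}u^p, \qquad 1<m<p, \quad \sigma>0.
$$
When $\xi^2f^{1-m}$ is taken as independent variable, the decreasing profiles solve a planar system which preserves an order. One comparison then gives the uniqueness of both the \emph{compactly supported very singular solution} and the profile with the slowest decay. Existence and the exact decay rates follow from first order differential inequalities. The proof uses neither invariant manifolds nor parabolic theory, and it is the same in all dimensions $N\geq1$.
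\end{abstract}

\section{Introduction and main results}

This paper is concerned with the self-similar solutions to the absorption-diffusion equation
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m-|x|^{\sigma}u^p, \qquad (x,t)\in\real^N\times(0,\infty),
\end{equation}
where $1<m<p$, $\sigma>0$ and $N\geq1$ throughout. Our purpose is to derive their classification by a short and direct argument.

For $\sigma=0$ the subject is classical. Brezis, Peletier and Terman \cite{BPT86} found, for $m=1$, a \emph{very singular solution}, whose initial trace is concentrated at the origin and has infinite mass. Its counterpart for $1<m<p<m+2/N$ was constructed in \cite{PT86} and shown to be unique in \cite{KV88}. The self-similar profiles were classified by Leoni \cite{Le97}.

For $\sigma>0$ the classification is the main result of Iagar and Munteanu \cite[Theorems 1.1--1.3]{IM1}. They study an autonomous system in $\real^3$ through the center manifolds of its non-hyperbolic equilibria and its critical points on the Poincar\'e sphere. They order the profiles by a sliding argument, which needs an expansion at the origin up to order $\sigma+2$, and they return to Eq. \eqref{eq1} to show that the compactly supported profile is unique. The uniqueness of the profile with the slowest decay was conjectured in \cite{IM1} and proved by the same authors in \cite[Theorem 2.1(a)]{IM2}, from the results of \cite{IM1} and one more sliding argument. Their recent work \cite{IM3} on the range $1<p<m$ follows the same approach, and we know of no other proof of the classification. Here we prove the three theorems of \cite{IM1} together with the conjecture, assuming only the basic existence and continuous dependence theory for ordinary differential equations.

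\medskip

\noindent\textbf{Main results.} Set
$$
L=\sigma(m-1)+2(p-1), \qquad \alpha=\frac{\sigma+2}{L}, \qquad \beta=\frac{p-m}{L}.
$$
The function $u(x,t)=t^{-\alpha}f(|x|t^{-\beta})$ solves Eq. \eqref{eq1} when its profile satisfies
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f+\beta\xi f'-\xi^{\sigma}f^p=0, \qquad f(0)=A>0, \quad f'(0)=0.
\end{equation}
We write $f(\cdot;A)$ for the solution of \eqref{ODE}, and $[0,R)$, with $R=R(A)\leq\infty$, for the maximal interval on which it exists and is positive. Values at $R$ are limits from the left. Two tails occur, the \emph{slow} one
\begin{equation}\label{slow}
\lim_{\xi\to\infty}\xi^{\sigma/(p-1)}f(\xi)=\left(\frac{1}{p-1}\right)^{1/(p-1)},
\end{equation}
and the \emph{fast} one
\begin{equation}\label{fast}
\lim_{\xi\to\infty}\xi^{(\sigma+2)/(p-m)}f(\xi)=C(A)\in(0,\infty).
\end{equation}
The first theorem holds for all $p>m$.

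\begin{theorem}\label{th.gen}
There is $A^*\in(0,\infty)$ with the following properties.

(a) If $A\leq A^*$, then $f'(\cdot;A)<0$ on $(0,R(A))$. Moreover, $R(A^*)=\infty$ and $f(\cdot;A^*)$ is the only profile satisfying \eqref{slow}.

(b) If $A>A^*$, there is $\xi_0\in(0,R(A))$ such that $f'(\cdot;A)<0$ on $(0,\xi_0)$ and $f'(\cdot;A)>0$ on $(\xi_0,R(A))$. Moreover, $R(A)<\infty$ and $f(\xi;A)\to\infty$ as $\xi\to R(A)$.
\end{theorem}

In \cite[Theorem 1.1(b)]{IM1} the interval of increase is written as $(\xi_0,\infty)$. The last assertion above shows that it has to be read as $(\xi_0,R(A))$, since these profiles have a vertical asymptote.

What happens below $A^*$ depends on the position of $p$ with respect to
$$
p_F(\sigma)=m+\frac{\sigma+2}{N}.
$$

\begin{theorem}\label{th.small}
Let $m<p<p_F(\sigma)$.

(a) There is exactly one value $A=A_*$ for which $R<\infty$ and $f(R)=(f^m)'(R)=0$. It belongs to $(0,A^*)$.

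(b) If $A_*<A<A^*$, then $R=\infty$ and \eqref{fast} holds.

(c) If $0<A<A_*$, then $R<\infty$, $f(R)=0$ and $(f^m)'(R)<0$.
\end{theorem}

The profile $f(\cdot;A_*)$, extended by zero, gives the very singular solution. It has no analogue in the remaining range.

\begin{theorem}\label{th.large}
Let $p\geq p_F(\sigma)$. If $0<A<A^*$, then $R=\infty$ and \eqref{fast} holds.
\end{theorem}

The statements in \cite{IM1} allow an interval $[A_0,A^*]$ of profiles with the slow tail. The ones above are their sharp form, $A_0=A^*$.

\medskip

\noindent\textbf{Organization of the paper.} Section \ref{sec.transf} lists the possible behaviors of a single profile. Section \ref{sec.prep} shows that the sets needed for a shooting argument, in the tradition of \cite{BPT86,PT86,Le97}, are open. Section \ref{sec.monot} contains the comparison which gives both uniqueness results, and the theorems follow by connectedness in Section \ref{sec.thm}.

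Several ingredients come from earlier work, although all of them are proved here. Up to constant factors, our variables are among those of \cite{IM1}, and the function $H$ below appears in \cite[Lemma 4.2]{IM1}, which follows \cite{ILS24}. The sign argument in Lemma \ref{lem.min} and the evaluation at extrema in Step 2 of Lemma \ref{lem.ends} are adapted from \cite[Lemmas 3.1, 3.4 and Section 5.1]{IM1}. The main change is that we compare two profiles at equal values of $\xi^2f^{1-m}$, and not of $\xi$. This quantity is invariant under the rescaling behind the sliding method of \cite{FK80,IM1}, and using it as the variable reduces that method to a comparison of Kamke's type \cite{Ka32}. The other change is that Lemma \ref{lem.ends} replaces the analysis of the critical points.

\section{The transformation. Behavior of a single profile}\label{sec.transf}

We use the constants
$$
\gamma=\frac{1}{p-1}, \qquad \theta=\frac{\sigma}{p-1}, \qquad k=\frac{\alpha}{\beta}=\frac{\sigma+2}{p-m}, \qquad \mu=\alpha-N\beta=\frac{N(p_F(\sigma)-p)}{L}.
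$$
They satisfy $\alpha-\beta\theta=\gamma$ and $2+(m-1)\theta=L\gamma$. In particular $\alpha>\gamma$ and $k>\theta$.

One integration turns \eqref{ODE} into
\begin{equation}\label{int}
(f^m)'(\xi)=-\beta\xi f(\xi)+\xi^{1-N}\int_0^{\xi}r^{N-1}\left(r^{\sigma}f^p(r)-\mu f(r)\right)dr, \qquad f(0)=A.
\end{equation}
After a second integration, the contraction principle applies to $f^m$ in $C([0,\delta])$ for small $\delta$. Thus the solution exists and is unique, and $(f,f')$ depends continuously on $A$ on compact subsets of $[0,R(A))$. By \eqref{int}, $(f^m)'$ is bounded as long as $\xi$ and $f$ are. Hence, if $R<\infty$ and $f$ is monotone near $R$, then $f(R)$ is $0$ or $\infty$.

On $(0,R)$ we introduce
$$
q=\frac{\xi^2f^{1-m}}{m}, \qquad v=-\frac{(f^m)'}{\xi f}, \qquad z=\xi^{\sigma}f^{p-1}, \qquad y=qv=-\frac{\xi f'}{f}.
$$
A dot denotes the derivative with respect to $s=\ln\xi$. The definitions and \eqref{ODE} give
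\begin{align}
\dot q&=q\,(2+(m-1)y), \label{eq.q}\\
\dot z&=(p-1)z\,(\theta-y), \label{eq.z}\\
\dot v&=qv(v-\beta)-Nv+\alpha-z, \label{eq.v}
\end{align}
and therefore
\begin{equation}\label{eq.y}
\dot y=q\,(\alpha-\beta y-z)+my^2-(N-2)y.
\end{equation}
In these variables \eqref{int} reads
\begin{equation}\label{eq.H}
H:=\xi^{N-1}(f^m)'+\beta\xi^Nf=\xi^Nf\,(\beta-v), \qquad H'=\xi^{N-1}f\,(z-\mu), \qquad H(0)=0.
\end{equation}
It shows that $v\to\beta+\mu/N=\alpha/N$ as $\xi\to0$, so that $y>0$ for small $\xi$. The dependence on $A$ will be read from the identity
\begin{equation}\label{zq}
z=(mq)^{\sigma/2}f^{L/2}.
\end{equation}
We split the initial values into
$$
\mathcal{D}=\{A>0: y>0 \hbox{ on } (0,R)\}, \qquad \mathcal{M}=(0,\infty)\setminus\mathcal{D}.
$$

\subsection{Profiles with a minimum}

\begin{lemma}\label{lem.min}
Let $A\in\mathcal{M}$ and let $\xi_0>0$ be the first zero of $y$. Then $z(\xi_0)>\alpha$ and $y<0$ on $(\xi_0,R)$. Moreover, $R<\infty$ and $f(R)=\infty$.
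\end{lemma}

\begin{proof}
At every zero of $y$ we have $\dot y=q(\alpha-z)$, so $z(\xi_0)\geq\alpha$. Equality would give $\dot y=0$ and $\ddot y=-q\dot z=-\sigma qz<0$ at $\xi_0$, which is incompatible with $y>0$ on $(0,\xi_0)$. Thus $z(\xi_0)>\alpha$ and $y$ becomes negative. While $y<0$, the function $z$ increases. At a next zero of $y$ we would therefore have $\dot y<0$, which is impossible.

The last assertion is a blow-up of Keller--Osserman type, and the rest of the classification does not depend on it. Suppose that $R=\infty$. Put $h=f^{\nu}$ with $\nu=(p-m)/2$, so that $\dot h=-\nu yh$ and $qz=\xi^{\sigma+2}h^2/m$. Wherever $-h\leq y<0$, equation \eqref{eq.y} gives
$$
\dot y+\dot h\leq-qz+q(\alpha+\beta h)+(m+\nu)h^2+Nh=-qz\left(1+O(\xi^{-\sigma})\right) \qquad \hbox{as } \xi\to\infty,
$$
because $f\geq f(\xi_0)>0$ and $\nu<p-1$. The right-hand side tends to $-\infty$, so $y+h<0$ for all large $s$. Then $\dot h\geq\nu h^2$, and $h$ blows up at a finite $s$, a contradiction. Hence $R<\infty$, and $f(R)=\infty$ since $f$ increases near $R$.
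\end{proof}

\subsection{Decreasing profiles}

If $A\in\mathcal{D}$, then either $R=\infty$ and $f\leq A$, or $R<\infty$ and $f(R)=0$. In both cases \emph{$q$ increases from $0$ to $\infty$ on $(0,R)$}. We also note that, by \eqref{eq.v}, for every $\epsilon\in(0,\beta)$,
\begin{equation}\label{bar.v}
\dot v<0 \qquad \hbox{whenever} \quad v=\epsilon \quad \hbox{and} \quad q>\frac{\alpha}{\epsilon(\beta-\epsilon)}.
\end{equation}

\begin{lemma}\label{lem.ends}
Every profile with $A\in\mathcal{D}$ is of one of the following types, the limits being taken as $\xi\to R$:
\begin{itemize}
\item[(i)] $R<\infty$, $f(R)=0$, $(f^m)'(R)<0$, and $(v,z)\to(\infty,0)$;
\item[(ii)] $R<\infty$, $f(R)=0$, $(f^m)'(R)=0$, and $(v,z)\to(\beta,0)$;
\item[(iii)] $R=\infty$, \eqref{fast} holds, and $(v,z)\to(0,0)$;
\item[(iv)] $R=\infty$, \eqref{slow} holds, and $(v,z)\to(0,\gamma)$.
\end{itemize}
\end{lemma}

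\begin{proof}
Let first $R<\infty$. Then $f$ and $z$ tend to $0$ and $H'$ is bounded, so the limit $H(R)=R^{N-1}(f^m)'(R)\leq0$ exists. If it is negative, then $v\to\infty$. If it is zero, then \eqref{eq.H} and the monotonicity of $f$ give $|H(\xi)|\leq Kf(\xi)(R-\xi)$ for some constant $K$, whence $v\to\beta$. From now on let $R=\infty$.

\medskip

\noindent\textbf{Step 1: $v\to0$.} Fix $\epsilon\in(0,\beta)$. We cannot have $v\geq\epsilon$ for all large $s$, since $\dot q\geq(m-1)\epsilon q^2$ would make $q$ blow up at a finite $s$. So $v<\epsilon$ at arbitrarily large values of $s$, and then for all large $s$ by \eqref{bar.v}.

\medskip

\noindent\textbf{Step 2: $z$ has a limit $\ell\in[0,\infty]$.} At a critical point of $z$ we have $y=\theta$, so by \eqref{eq.z} and \eqref{eq.y}
$$
\ddot z=-(p-1)z\dot y=(p-1)zq\left(z-\gamma+O(1/q)\right).
$$
If $\liminf z<\limsup z$, these two values are approached along sequences $s\to\infty$ of local minima and of local maxima, respectively. The sign of $\ddot z$ at these points gives $\limsup z\leq\gamma\leq\liminf z$, a contradiction.

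\medskip

\noindent\textbf{Step 3: $\ell=0$ or $\ell=\gamma$.} For large $s$ we can write \eqref{eq.y} as
$$
\dot y=q(\beta-mv)(g-y), \qquad g:=\frac{\alpha-z-(N-2)v}{\beta-mv}\to g_{\infty}:=\frac{\alpha-\ell}{\beta},
$$
with $q(\beta-mv)\geq1$. Given $\lambda>g_{\infty}$, for large $s$ the derivative $\dot y$ is below a negative constant wherever $y\geq\lambda$, so eventually $y<\lambda$. The same reasoning applies from below, and $y\to g_{\infty}$. Since $y>0$, the limit $\ell$ is finite. If $\ell>0$, then $\ln z$ converges and \eqref{eq.z} forces $g_{\infty}=\theta$. This means $\ell=\alpha-\beta\theta=\gamma$, which is (iv).

\medskip

\noindent\textbf{Step 4: the case $\ell=0$.} Now $y\to k>\theta$. By \eqref{eq.z} and \eqref{eq.q}, both $z$ and $v=y/q$ decay exponentially in $s$. From \eqref{eq.H} and $\mu=(k-N)\beta$ we get, for large $s$,
$$
\frac{d}{ds}\ln\left[\xi^kf\,(\beta-v)\right]=k-N+\frac{z-\mu}{\beta-v}=\frac{z-(k-N)v}{\beta-v}.
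$$
This is integrable at $s=\infty$. Hence $\xi^kf$ has a finite positive limit, which is (iii).
\end{proof}

\section{Preparatory results for the shooting}\label{sec.prep}

We consider three subsets of $\mathcal{D}$:
\begin{itemize}
\item $\mathcal{Z}$, where $z\to0$, that is, types (i), (ii) and (iii);
\item $\mathcal{P}$, where $R=\infty$, that is, types (iii) and (iv);
\item $\mathcal{T}$, where $f^m$ vanishes transversally, that is, type (i).
\end{itemize}
We shall characterize membership in these sets by strict inequalities holding at a single point of $(0,R)$. By continuous dependence, such a condition is open with respect to $A$.

\begin{lemma}\label{lem.open1}
The set $\mathcal{M}$ is open and contains all large $A$. The set $\mathcal{Z}$ is open and contains all small $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.min}, $A\in\mathcal{M}$ if and only if $y<0$ somewhere, so $\mathcal{M}$ is open. If $A\in\mathcal{D}$, then $f'\leq0$ and \eqref{ODE} gives
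$$
\left(\xi^{N-1}(f^m)'\right)'\geq\xi^{N-1}(\xi^{\sigma}f^p-\alpha A).
$$
Dropping the positive term, we find $f^m\geq A^m-\alpha A\xi^2/(2N)$. For large $A$ this implies $R>1$ and $f\geq A/2$ on $[0,1]$. The same inequality then yields
$$
(f^m)'(1)\geq\frac{(A/2)^p}{N+\sigma}-\frac{\alpha A}{N},
$$
which is positive for large $A$. So no large $A$ belongs to $\mathcal{D}$.

We turn to $\mathcal{Z}$. Let $q_0=4N\sigma$. By \eqref{eq.y},
\begin{equation}\label{bar.y}
\dot y\geq\frac{\gamma q}{2}-N\theta\geq\frac{\gamma q}{4} \qquad \hbox{whenever} \quad 0\leq y\leq\theta, \quad z\leq\frac{\gamma}{2}, \quad q\geq q_0.
\end{equation}
We claim that a value $A>0$ belongs to $\mathcal{Z}$ if and only if, at some point,
\begin{equation}\label{trap.Z}
y>\theta, \qquad z<\gamma/2, \qquad q>q_0.
\end{equation}
Indeed, while $y>\theta$, the function $z$ decreases and $q$ increases, so \eqref{bar.y} prevents $y$ from returning to $\theta$. Hence \eqref{trap.Z} persists up to $R$, which excludes both $A\in\mathcal{M}$ and type (iv). Conversely, if $A\in\mathcal{Z}$, then $z\to0$ and $q\to\infty$. In particular $\dot z<0$, that is $y>\theta$, at points arbitrarily close to $R$. This proves the claim, and $\mathcal{Z}$ is open.

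Finally, let $q_1=q_0+4L\theta$, and let $A$ be so small that $(mq_1)^{\sigma/2}A^{L/2}<\gamma/2$. By \eqref{zq}, we have $z<\gamma/2<\alpha$ as long as $f$ decreases and $q\leq q_1$. By Lemma \ref{lem.min}, $y$ cannot vanish in this range, so $q$ reaches $q_1$ with $y$ positive all along. Suppose that $y\leq\theta$ for $q\in(q_0,q_1]$. There $\dot q\leq L\gamma q$, so \eqref{bar.y} gives $dy/dq\geq1/(4L)$, and $y>\theta$ at $q=q_1$. This contradiction shows that \eqref{trap.Z} holds somewhere, so $A\in\mathcal{Z}$.
\end{proof}

\begin{lemma}\label{lem.open2}
Let $p<p_F(\sigma)$. Then $\mathcal{P}$ and $\mathcal{T}$ are relatively open in $\mathcal{D}$, and $\mathcal{T}$ contains all small $A$.
\end{lemma}

\begin{proof}
Let $A\in\mathcal{D}$. By \eqref{bar.v}, once the inequalities $v<\beta/2$ and $q>4\alpha/\beta^2$ hold, they persist up to $R$. In view of the limits of $v$ in Lemma \ref{lem.ends}, they hold somewhere if and only if $A\in\mathcal{P}$.

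Next, $A\in\mathcal{T}$ if and only if, at some point,
\begin{equation}\label{trap.T}
H<0, \qquad z<\mu, \qquad q>\theta/\beta.
\end{equation}
Indeed, $\mu>0$, so a profile of type (i) satisfies \eqref{trap.T} near $R$. Conversely, while \eqref{trap.T} holds we have $v>\beta$ and $y=qv>\theta$, so $H$ and $z$ decrease and $q$ increases. Thus \eqref{trap.T} persists up to $R$. Then $v>\beta$ excludes types (iii) and (iv), and $H(R)<0$ excludes type (ii).

If $A$ is small, then $A\in\mathcal{D}$ by Lemma \ref{lem.open1}, and \eqref{zq} gives $z<\mu$ for $q\leq2\theta/\beta$. In that range $H<0$ by \eqref{eq.H}, so \eqref{trap.T} holds at $q=2\theta/\beta$.
\end{proof}

\section{Monotonicity and uniqueness}\label{sec.monot}

For $A\in\mathcal{D}$ we take $q$ as the independent variable. All decreasing profiles, compactly supported or not, are then defined on the same interval $0<q<\infty$. By \eqref{eq.q}--\eqref{eq.v}, they solve
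\begin{equation}\label{planar}
\begin{split}
q\frac{dv}{dq}&=\Phi(q,v,z):=\frac{qv(v-\beta)-Nv+\alpha-z}{2+(m-1)qv},\\
q\frac{d\ln z}{dq}&=\Psi(qv), \qquad \Psi(y):=\frac{\sigma-(p-1)y}{2+(m-1)y}.
\end{split}
\end{equation}
This system is competitive: $\Phi$ decreases with $z$, and $\Psi'(y)=-L/(2+(m-1)y)^2<0$.

\begin{lemma}\label{lem.monot}
Let $A_1<A_2$ belong to $\mathcal{D}$, and let $(v_1,z_1)$, $(v_2,z_2)$ be the corresponding solutions of \eqref{planar}. Then
\begin{equation}\label{order}
v_1(q)>v_2(q), \qquad \frac{z_2(q)}{z_1(q)}>\left(\frac{A_2}{A_1}\right)^{L/2} \qquad \hbox{for all } q>0.
\end{equation}
Moreover, there is at most one profile of type (ii) and at most one of type (iv).
\end{lemma}

\begin{proof}
Put $V=v_1-v_2$ and $W=\ln(z_2/z_1)$. Subtracting the equations, we obtain
\begin{equation}\label{diff}
q\frac{dV}{dq}=a(q)V+\frac{z_2-z_1}{2+(m-1)qv_2}, \qquad q\frac{dW}{dq}=\Psi(qv_2)-\Psi(qv_1),
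\end{equation}
where
$$
a(q)=\int_0^1\partial_v\Phi(q,v_2+\tau V,z_1)\,d\tau.
$$
As $q\to0$ we have $(v_i,z_i)\to(\alpha/N,0)$, and $\Phi$ is smooth near $(0,\alpha/N,0)$. Together with \eqref{zq}, this gives
$$
V\to0, \qquad a\to-\frac{N}{2}, \qquad W\to\frac{L}{2}\ln\frac{A_2}{A_1}>0.
$$
In particular, the integrating factor $E(q)=\exp\left(\int_q^1a(r)\,dr/r\right)$ is bounded near $0$, and $EV\to0$.

Let $(0,Q)$ be the maximal interval on which $W>0$. There $EV$ is strictly increasing by the first equation in \eqref{diff}, so $V>0$. The second equation then shows that $W$ is strictly increasing on $(0,Q)$. Hence $Q=\infty$, and \eqref{order} follows.

If both profiles were of type (iv), we would have $z_2/z_1\to1$ as $q\to\infty$, contrary to \eqref{order}.

If both were of type (ii), we would have $(v_i,z_i)\to(\beta,0)$, and so $V\to0$, as $q\to\infty$. But
$$
\Phi=\frac{v(v-\beta)+(\alpha-Nv-z)/q}{(m-1)v+2/q}
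$$
is a smooth function of $(1/q,v,z)$ near $(0,\beta,0)$, equal to $(v-\beta)/(m-1)$ when $1/q=0$. Thus $a(q)\to1/(m-1)>0$. By \eqref{diff}, the positive function $V$ is then increasing for large $q$, and it cannot tend to zero.
\end{proof}

\section{Proofs of the main results}\label{sec.thm}

We use twice the following consequence of connectedness. Suppose that an interval is the disjoint union of two non-empty relatively open sets and of a set with at most one point. Then that point exists, and the two open sets are the parts of the interval on either side of it.

\begin{proof}[Proof of Theorem \ref{th.gen}]
By Lemma \ref{lem.ends}, $(0,\infty)$ is the disjoint union of $\mathcal{Z}$, $\mathcal{M}$ and the set of initial values of type (iv). By Lemma \ref{lem.open1}, the first two sets are open and contain the small and the large values of $A$, respectively. By Lemma \ref{lem.monot}, the third has at most one point. So it consists of one point $A^*$, and
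$$
\mathcal{Z}=(0,A^*), \qquad \mathcal{D}=(0,A^*], \qquad \mathcal{M}=(A^*,\infty).
$$
Together with Lemma \ref{lem.min}, this gives (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.large}]
Here $\mu\leq0$, so $H$ is positive and increasing by \eqref{eq.H}. Types (i) and (ii) require $H(R)\leq0$, so they do not occur. Every $A\in\mathcal{Z}=(0,A^*)$ is therefore of type (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}]
The interval $\mathcal{D}=(0,A^*]$ is the disjoint union of $\mathcal{T}$, $\mathcal{P}$ and the set of initial values of type (ii). By Lemma \ref{lem.open2}, the first two sets are relatively open and $\mathcal{T}$ contains all small $A$, while $A^*\in\mathcal{P}$. By Lemma \ref{lem.monot}, the third has at most one point. So it consists of one point $A_*\in(0,A^*)$, and
$$
\mathcal{T}=(0,A_*), \qquad \mathcal{P}=(A_*,A^*].
$$
This proves (a) and (c). The values in $(A_*,A^*)=\mathcal{P}\cap\mathcal{Z}$ are of type (iii), which proves (b).
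\end{proof}

\end{document}
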